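\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\tM}{\widetilde M}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the convergence of the reach\\ of Gaussian-embedded manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\footnotesize
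Map a compact manifold into the unit sphere of $\R^k$ by normalising $k$ independent copies of a smooth Gaussian process. Adler, Krishnan, Taylor and Weinberger showed that the reach of the image has a deterministic almost sure limit, and bounded the fluctuations of the local reach. We obtain both results from one algebraic identity, Taylor's formula and one moment bound.

The argument needs three derivatives where the original fluctuation theory needed six, and it also gives the exact limit law of the reach. A sign and an absolute value must be corrected in the original statement of the fluctuation bound. An example shows that the uncorrected statement is false.}
\end{abstract}

\noindent\textit{AMS 2010 Subject Classification.} Primary: 60G15; Secondary: 60D05, 60F17, 60G60.

\noindent\textit{Keywords.} Gaussian process, random embedding, reach, critical radius, sample covariance, fluctuation theory.

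\section{Introduction}

Two ingredients enter the limit theory for the reach of a Gaussian-embedded manifold. One is probabilistic: a sample covariance function converges, along with its derivatives. The other is geometric: the reach depends stably on this function. The purpose of this paper is to show that, once they are separated, both are elementary.

\subsection{Gaussian embeddings and their reach}

Let $f$ be a smooth, centered, unit variance Gaussian process on a compact manifold $M$, and let $f_1,f_2,\dots$ be independent copies of it. Put
\[
f^k=(f_1,\dots,f_k),\qquad h^k=f^k/\|f^k\|_{\R^k}:\ M\to S^{k-1}.
\]
The reach, or critical radius, $\theta_k$ of $h^k(M)$ measures how thick a tube about $h^k(M)$ can be before it overlaps itself. The notion is due to Federer \cite{Federer}. Motivated by manifold learning, Adler, Krishnan, Taylor and Weinberger \cite{AKTW} proved that $\cot^2\theta_k$ converges almost surely to a constant $\sigma_c^2(f)$, the same constant that controls the error in the Euler characteristic approximation for Gaussian extremes \cite{AT,TTA}. Their main theorem also bounds the fluctuations of the local reach on the scale $k^{-1/2}$.

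\subsection{Earlier work}

The reach is a supremum, over pairs of points, of a ratio that becomes $0/0$ on the diagonal. The proof in \cite{AKTW}, which is the only one we know of, splits this ratio into three factors and an error term. These are handled with bias expansions for the sample correlation coefficient, several tightness arguments, and repeated use of L'H\^opital's rule on the limiting random fields. We instead cancel the vanishing factor exactly, before taking any limit. What remains involves only inner products of uniformly bounded linear functionals on $C^2(M)$, and can be expanded directly.

Several of the ideas used here have earlier sources. We start, as does \cite{AKTW}, from the formula for the reach in \cite{JJ,TK}. Expressing it through a covariance kernel is standard; see \cite{TTA,FYA}. Removing the diagonal singularity of a conditioned Gaussian field by Taylor expansion is also familiar \cite{AW,TTA}. Krishnan, Taylor and Adler \cite{KTA} applied a Banach space strong law to the metric pulled back by $f^k/\sqrt k$, and pointed out that their result does not cover the reach. Our Lemma \ref{lem:prob} is a two-point version of their idea, with a central limit theorem added. Normalised secants are a usual tool in the study of random projections of manifolds (e.g.\ \cite{Dirksen}), and lower bounds for the reach of the image under a linear near-isometry appear in \cite{EW}.

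\subsection{Main results and structure of the paper}

Theorem \ref{thm:main} contains the almost sure convergence and the fluctuation bound of \cite[Theorem 3.3]{AKTW}, under weaker hypotheses. The fluctuation bound has to be stated with two corrections. (All references to \cite{AKTW} are to its arXiv version.) The limit of the two-sided bound is $\sup_y|\gamma(x,y)|$, not $\sup_y\gamma(x,y)$, and one term of the Gaussian process $\gamma$ changes sign. The corrected form is the one to which the calculations in Sections 11.1 and 12.2 of \cite{AKTW} lead.

Section \ref{sec:main} states the theorem, and Section \ref{sec:comp} gives the identity on which the proof rests. Section \ref{sec:proof} deduces the theorem from two lemmas, which are proved in Sections \ref{sec:prob} and \ref{sec:taylor}. That completes the proof. The rest is supplementary: Section \ref{sec:fluct} matches our limit process with that of \cite{AKTW} and finds the exact limit law, and the Appendix disproves the uncorrected statement.

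\section{Gaussian processes on manifolds, and the main theorem}\label{sec:main}

\subsection{Assumptions and definitions}

Write $\C(x,y)=\E\{f(x)f(y)\}$ and $\tM=\{(x,y)\in M\times M: x\neq y\}$.

\begin{assumption}\label{ass}
$M$ is a compact $C^3$ manifold without boundary, of dimension $m\ge1$. The Gaussian process $f$ is centered, has unit variance, and has a.s.\ $C^3$ sample paths. Moreover, $\C<1$ on $\tM$, and $\Var(Xf(x))>0$ for every $x\in M$ and every nonzero $X\in T_xM$.
\end{assumption}

All of this is implied by the hypotheses of \cite{AKTW}. For $(x,y)\in\tM$ set
\[
f^x(y)=\frac{f(y)-\E\{f(y)\mid f(x),\nabla f(x)\}}{1-\C(x,y)},\qquad V(x,y)=\Var f^x(y),
\]
and let
\[
\sigma_c^2(f,x)=\sup_{y\ne x}V(x,y),\qquad \sigma_c^2(f)=\sup_{x\in M}\sigma_c^2(f,x).
\]

Let $N$ be a compact submanifold of $S^{k-1}$, let $z\in N$, and let $\nu$ be a unit vector tangent to the sphere and normal to $N$ at $z$. Define $\theta(z,\nu)$ as the supremum of those $t\geq0$ for which $z\cos t+\nu\sin t$ is at geodesic distance $t$ from $N$. The \emph{local reach} of $N$ at $z$ is $\theta(z)=\inf_\nu\theta(z,\nu)$. We always take $k\ge m+2$. When $h^k$ is an embedding, $\theta_k(x)$ denotes the local reach of $h^k(M)$ at $h^k(x)$, and $\theta_k=\inf_x\theta_k(x)$ is the \emph{global reach}.

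\subsection{Main result}

The fluctuations are governed by the mean zero process
\begin{equation}\label{eq:Q}
Q(x,y)=\big(f^x(y)\big)^2+V(x,y)\left(f(x)^2-\frac{(f(y)-f(x))^2}{1-\C(x,y)}\right),\qquad (x,y)\in\tM .
\end{equation}
Let $Q_j$ be the same expression formed from $f_j$, and put $\gamma_k=k^{-1/2}\sum_{j\le k}Q_j$. Let $\gamma$ be a centered Gaussian process on $\tM$ with the covariance of $Q$. The proof provides a bounded, continuous version of $\gamma$, and this is the one we use.

\begin{theorem}\label{thm:main}
Suppose that Assumption \ref{ass} holds.

\textup{(a)} The constant $\sigma_c^2(f)$ is finite. With probability one, $h^k$ is an embedding for all large $k$, and
\[
\sup_{x\in M}\big|\cot^2\theta_k(x)-\sigma_c^2(f,x)\big|\to0,\qquad \cot^2\theta_k\to\sigma_c^2(f).
\]

\textup{(b)} There are random variables $r_k\ge 0$, tending to zero a.s., such that whenever $h^k$ is an embedding, and for all $x\in M$,
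\begin{equation}\label{eq:sandwich}
\inf_{y\ne x}\gamma_k(x,y)-r_k\ \le\ \sqrt k\,\big(\cot^2\theta_k(x)-\sigma_c^2(f,x)\big)\ \le\ \sup_{y\ne x}\gamma_k(x,y)+r_k .
\end{equation}
The two bounds converge jointly in law, in the space $C(M)$ with the supremum norm, to $\inf_{y\ne x}\gamma(x,y)$ and $\sup_{y\ne x}\gamma(x,y)$. In particular, $\bar\gamma_k(x)=\sup_{y\neq x}|\gamma_k(x,y)|+r_k$ satisfies
\[
\sqrt k\,\big|\cot^2\theta_k(x)-\sigma_c^2(f,x)\big|\le\bar\gamma_k(x),
\]
and $\bar\gamma_k$ converges in law in $C(M)$ to $\bar\gamma(x)=\sup_{y\ne x}|\gamma(x,y)|$.
\end{theorem}

\section{Computation of the critical radius}\label{sec:comp}

The first lemma is known \cite{JJ,TK}. We include its short proof.

\begin{lemma}\label{lem:classical}
Let $N\subset S^{k-1}$ be a compact submanifold with $1\le\dim N\le k-2$, and let $S_z\subset\R^k$ be the span of $z$ and $T_zN$. Then
\[
\cot\theta(z)=\sup_{z'\in N\setminus\{z\}}\frac{\dist(z',S_z)}{1-z\cdot z'} .
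\]
\end{lemma}

\begin{proof}
Let $\nu\perp S_z$ be a unit vector and let $0<t<\pi$. The point $z\cos t+\nu\sin t$ is at distance $t$ from $N$ exactly when $z'\cdot(z\cos t+\nu\sin t)\le\cos t$ for all $z'\in N$. This says that $z'\cdot\nu/(1-z\cdot z')\le\cot t$ for all $z'\ne z$. No $t\ge\pi$ can qualify, as $N$ has more than one point. Hence
$\cot\theta(z,\nu)=\sup_{z'\ne z}z'\cdot\nu/(1-z\cdot z')$.
Now take the supremum over $\nu$.
\end{proof}

In particular $\theta(z)\le\pi/2$, so that $\cot^2\theta_k=\sup_x\cot^2\theta_k(x)$.

To apply the lemma to $h^k(M)$, let $E_x$ be the space of linear functionals spanned by $\phi\mapsto\phi(x)$ and $\phi\mapsto X\phi(x)$, $X\in T_xM$. Let $\D$ be the linear span of all the $E_x$. It carries two positive semidefinite forms,
\[
\ip uv=\E\{u(f)v(f)\},\qquad \ip uv_k=\frac1k\sum_{j=1}^k u(f_j)v(f_j),
\]
with seminorms $|\cdot|$ and $|\cdot|_k$. Since $f$ has constant variance, $f(x)$ is uncorrelated with $\nabla f(x)$, and so by Assumption \ref{ass} the first form is positive definite on $E_x$. Let $\Pi_x:\D\to E_x$ be the orthogonal projection for this form. Thus $(\Pi_xu)(f)=\E\{u(f)\mid f(x),\nabla f(x)\}$.

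For $(x,y)\in\tM$, let $a$ and $b$ be evaluation at $x$ and at $y$. Writing $\C$ for $\C(x,y)$, put
\[
d=\frac{b-a}{\sqrt{2(1-\C)}},\qquad w=\frac{b-\Pi_xb}{1-\C}.
\]
Then $w(f)=f^x(y)$, and
\begin{equation}\label{eq:orth}
|a|=|b|=|d|=1,\qquad |w|^2=V,\qquad \ip d{a+b}=0,\qquad w\perp E_x .
\end{equation}
Finally, set
\[
s_k=\frac{\ip d{a+b}_k}{|a|_k+|b|_k},\qquad \dist_k(u,E_x)=\min_{v\in E_x}|u-v|_k .
\]

\begin{lemma}\label{lem:identity}
If $f^k$ vanishes nowhere, then
\begin{equation}\label{eq:denominator}
1-h^k(x)\cdot h^k(y)=(1-\C)\,\frac{|d|_k^2-s_k^2}{|a|_k|b|_k}.
\end{equation}
If $h^k$ is an embedding, then $\cot^2\theta_k(x)=\sup_{y\ne x}R_k(x,y)$, where
\begin{equation}\label{eq:R}
R_k(x,y)=\frac{|a|_k^2\,\dist_k(w,E_x)^2}{\big(|d|_k^2-s_k^2\big)^2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $h^k(x)\cdot h^k(y)=\ip ab_k/(|a|_k|b|_k)$ and $|b|_k-|a|_k=\sqrt{2(1-\C)}\,s_k$. So \eqref{eq:denominator} follows from
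\[
2|a|_k|b|_k-2\ip ab_k=|b-a|_k^2-(|b|_k-|a|_k)^2=2(1-\C)\big(|d|_k^2-s_k^2\big).
\]
For $z=h^k(x)$, the space $S_z$ is spanned by $f^k(x)$ and the first derivatives of $f^k$ at $x$. Therefore
\[
\dist\big(h^k(y),S_z\big)=\frac{\dist_k(b,E_x)}{|b|_k}=(1-\C)\,\frac{\dist_k(w,E_x)}{|b|_k}.
\]
Divide this by \eqref{eq:denominator} and apply Lemma \ref{lem:classical}.
\end{proof}

The factor $1-\C$ has cancelled, and the denominator in \eqref{eq:R} will turn out to be uniformly close to one.

\section{Two key lemmas and the proof of the main theorem}\label{sec:proof}

Fix finitely many closed coordinate cubes whose interiors cover $M$. For $\phi\in C^2(M)$, let $\|\phi\|$ be the maximum of $|\partial^\alpha\phi|$ over these cubes and over $|\alpha|\le2$. For $u\in\D$, let $\|u\|=\sup\{|u(\phi)|:\|\phi\|\le1\}$.

Let $\B$ be the separable Banach space of functions $F$ on $M\times M$ having continuous derivatives $\partial_x^\alpha\partial_y^\beta F$ for all $|\alpha|\le2$ and $|\beta|\le2$. Its norm $\|F\|$ is the maximum modulus of these derivatives over all pairs of cubes. Write $F[u,v]$ for the result of applying $u$ to the first variable of $F$ and $v$ to the second. Applying them one at a time shows that
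\begin{equation}\label{eq:pairing}
|F[u,v]|\le\|F\|\,\|u\|\,\|v\| .
\end{equation}
If $\C_k(x,y)=k^{-1}\sum_{j\le k}f_j(x)f_j(y)$ is the sample covariance, then $\ip uv_k=\C_k[u,v]$ and $\ip uv=\C[u,v]$. For $F\in\B$, define a continuous function on $\tM$ by
\[
LF=F[w,w]+V\big(F[a,a]-2F[d,d]\big).
\]
Put $W_k=\sqrt k\,(\C_k-\C)$. Since $L\C=0$ by \eqref{eq:orth}, comparison with \eqref{eq:Q} gives $\gamma_k=LW_k$.

The first lemma contains all the probability that we need. The second is deterministic.

\begin{lemma}\label{lem:prob}
The sequence $W_k$ converges in law in $\B$ to a centered Gaussian process $W$. With probability one, $\|W_k\|\le k^{1/5}$ for all large $k$.
\end{lemma}

\begin{lemma}\label{lem:taylor}
There is a constant $K$ such that, for all $(x,y)\in\tM$ and $u\in E_x$,
\[
\|a\|,\ \|b\|,\ \|d\|,\ \|w\|\le K,\qquad \|u\|\le K|u| .
\]
Furthermore, $x\mapsto\sup_{y\ne x}LF(x,y)$ is continuous on $M$ for each $F\in\B$.
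\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:pairing} and Lemma \ref{lem:taylor}, $V=\C[w,w]$ is bounded, so $\sigma_c^2(f)<\infty$. For the same reason, $L$ is a bounded linear map from $\B$ into the bounded continuous functions on $\tM$.

Let $\Delta=\C_k-\C$ and $\ep=\|\Delta\|$. By Lemma \ref{lem:prob}, almost surely $\ep\le k^{-3/10}$ for all large $k$. In what follows $\ep$ is small, and the implied constants depend on none of $x$, $y$, $k$ or the sample. By \eqref{eq:orth},
\[
|a|_k^2=1+\Delta[a,a],\qquad |d|_k^2=1+\Delta[d,d],\qquad |w|_k^2=V+\Delta[w,w],
\]
and $\ip d{a+b}_k=\Delta[d,a+b]$. All four $\Delta$ terms are $O(\ep)$, by \eqref{eq:pairing} and Lemma \ref{lem:taylor}. In particular, $s_k=O(\ep)$. Likewise, for $u\in E_x$,
\[
|u|_k^2\ge(1-K^2\ep)|u|^2\ge\tfrac12|u|^2,\qquad |\ip wu_k|=|\Delta[w,u]|\le K^2\ep|u|\le 2K^2\ep|u|_k .
\]
Hence the $\ip\cdot\cdot_k$-projection of $w$ onto $E_x$ has length $O(\ep)$, and
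\[
\dist_k(w,E_x)^2=|w|_k^2+O(\ep^2).
\]

These estimates show that $h^k$ is an embedding. Indeed, $|\cdot|_k$ is a norm on $E_x$, so $f^k(x)$ and its $m$ partial derivatives are linearly independent, and $h^k$ is a well defined immersion. It is injective by \eqref{eq:denominator}. Substituting the estimates into \eqref{eq:R} gives
\begin{equation}\label{eq:expansion}
R_k=\frac{\big(1+\Delta[a,a]\big)\big(V+\Delta[w,w]+O(\ep^2)\big)}{\big(1+\Delta[d,d]+O(\ep^2)\big)^2}=V+L\Delta+O(\ep^2).
\end{equation}
Thus $R_k-V=O(\ep)$ uniformly on $\tM$, and taking suprema proves (a).

For (b), let $r_k=\sup_{\tM}|\sqrt k\,(R_k-V)-\gamma_k|$ if $h^k$ is an embedding, and $r_k=0$ otherwise. This is finite for every $k$, because a compact $C^2$ submanifold has positive reach. By \eqref{eq:expansion}, almost surely $r_k=O(\sqrt k\,\ep^2)=O(k^{-1/10})$. Now \eqref{eq:sandwich} follows from
\[
\inf_y(R_k-V)\ \le\ \sup_yR_k-\sup_yV\ \le\ \sup_y(R_k-V).
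\]
By Lemma \ref{lem:taylor}, applied to $F$ and $-F$, the map $F\mapsto(\inf_yLF(\cdot,y),\,\sup_yLF(\cdot,y))$ takes $\B$ into $C(M)^2$. It is Lipschitz, since $L$ is bounded. Lemma \ref{lem:prob} and the continuous mapping theorem therefore give the required convergence, with $\gamma=LW$. This process is the limit in law of $k^{-1/2}\sum_jQ_j$, so it is centered Gaussian with the covariance of $Q$.
\end{proof}

\section{Proof of Lemma \ref{lem:prob}}\label{sec:prob}

We use the standard route to tightness through moments and Morrey's inequality. An a.s.\ limit of jointly Gaussian variables is also a limit in every $L^p$, $p<\infty$. Consequently, derivatives of $f$ of order at most three commute with expectations and have continuous variances. In particular, $\C\in\B$.

Let $p=2m+4$. If $Y_1,Y_2,\dots$ are i.i.d.\ and centered, then
\begin{equation}\label{eq:moment}
\E\Big\{\Big(k^{-1/2}\sum_{j\le k}Y_j\Big)^p\Big\}\le c_p\,\E\{Y_1^p\}.
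\end{equation}
To see this, expand the power. Only terms in which every index is repeated survive. There are at most $c_pk^{p/2}$ of them, and each is at most $\E\{Y_1^p\}$ by H\"older's inequality.

Fix a product $I\subset\R^{2m}$ of two of our cubes, and let $G_k=\partial_x^\alpha\partial_y^\beta W_k$, where $|\alpha|,|\beta|\le2$. At each point of $I$, the function $G_k$ and its first partial derivatives are normalised sums as in \eqref{eq:moment}. Each summand is a centered product of two derivatives of $f_j$ of order at most three. So their $p$-th moments are bounded, uniformly in $k$ and over $I$. Since $p>2m$, Morrey's inequality \cite[Theorem 4.12]{AF} states that
\[
\|G\|^p_{C^{0,\lambda}(I)}\le c\int_I\big(|G|^p+|\nabla G|^p\big),\qquad G\in C^1(I),\quad \lambda=1-2m/p .
\]
Let $\|F\|_*\ge\|F\|$ denote the largest of the H\"older norms $\|\partial_x^\alpha\partial_y^\beta F\|_{C^{0,\lambda}(I)}$, over all $I$, $\alpha$ and $\beta$ as above. Taking expectations, we obtain
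\[
\sup_k\E\{\|W_k\|_*^p\}<\infty .
\]
Both claims follow from this bound and Markov's inequality. First, $\Prob\{\|W_k\|>k^{1/5}\}=O(k^{-p/5})$ is summable because $p\ge6$, and so the Borel--Cantelli lemma applies. Second, $\|\cdot\|_*$-bounded sets are relatively compact in $\B$ by the Arzel\`a--Ascoli theorem, so $(W_k)$ is tight. Its finite dimensional distributions converge by the multivariate central limit theorem. \qed

\section{Proof of Lemma \ref{lem:taylor}}\label{sec:taylor}

Clearly $\|a\|,\|b\|\le1$. For $x$ in one of the cubes, $E_x$ has the basis $e_0=a$ and $e_i=\partial_i|_x$, $1\le i\le m$, with $\|e_i\|\le1$. Its Gram matrix $(\ip{e_i}{e_j})$ is continuous in $x$ and positive definite. So its inverse $(G^{ij})$ is continuous and bounded on the cube. This gives $\|u\|\le K|u|$ on $E_x$. Also,
\begin{equation}\label{eq:proj}
\Pi_xu=\sum_{i,j}G^{ij}(x)\,\C[u,e_i]\,e_j ,
\end{equation}
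so $\|\Pi_xu\|$ is at most a constant multiple of $\|u\|$.

By compactness, it suffices to prove the remaining claims for $x$ near a given point $x_0$. Choose $\delta>0$ so that the closed coordinate ball of radius $4\delta$ about $x_0$ lies in one cube. Let $U$ be the concentric closed ball of radius $\delta$, and let $Y$ be the complement in $M$ of the concentric open ball of radius $2\delta$. For $x\in U$,
\[
M\setminus\{x\}=Y\cup\{x+r\omega:\ 0<r\le3\delta,\ \omega\in S^{m-1}\}.
\]
On the compact set $U\times Y$ the function $1-\C$ is bounded away from zero. So there $\|d\|$ and $\|w\|$ are bounded, and $LF$ is continuous.

For $y=x+r\omega$, put $\ell_1=(b-a)/r$ and $\ell_2=(b-a-r\,\partial_\omega|_x)/r^2$. As $1-\C=r^2|\ell_1|^2/2$, we have
\begin{equation}\label{eq:dw}
d=\frac{\ell_1}{|\ell_1|},\qquad w=\frac{2(\ell_2-\Pi_x\ell_2)}{|\ell_1|^2}.
\end{equation}
By Taylor's formula,
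\[
\ell_1(\phi)=\int_0^1\partial_\omega\phi(x+tr\omega)\,dt,\qquad
\ell_2(\phi)=\int_0^1(1-t)\,\partial_\omega^2\phi(x+tr\omega)\,dt .
\]
Thus $\|\ell_1\|$ and $\|\ell_2\|$ are bounded. Moreover, for $F\in\B$ and $u,v\in\{\ell_1,\ell_2,e_0,\dots,e_m\}$, these formulae express $F[u,v]$ as an integral of continuous derivatives of $F$. So $F[u,v]$ extends continuously to the compact set
\[
P=U\times[0,3\delta]\times S^{m-1}
\]
of parameters $(x,r,\omega)$. In particular, so does $|\ell_1|^2=\C[\ell_1,\ell_1]$. It equals $2(1-\C)/r^2>0$ for $r>0$, and $\Var(\partial_\omega f(x))>0$ for $r=0$. Hence it is bounded away from zero on $P$.

It now follows from \eqref{eq:proj} and \eqref{eq:dw} that $\|d\|$ and $\|w\|$ are bounded, and that $V$ and $LF$ extend continuously to $P$. Finally, $\sup_{y\ne x}LF(x,y)$ is the larger of two maxima of jointly continuous functions over fixed compact sets, namely $Y$ and $[0,3\delta]\times S^{m-1}$. It is therefore continuous in $x\in U$. \qed

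\section{Fluctuation theory for the reach}\label{sec:fluct}

\subsection{The limit process}

The kernel $W$ is symmetric, and Wick's formula gives
\begin{equation}\label{eq:wick}
\E\{W[u,v]\,W[u',v']\}=\ip u{u'}\ip v{v'}+\ip u{v'}\ip v{u'} .
\end{equation}
The three Gaussian processes in \cite[Theorem 11.1]{AKTW} are
\[
\beta(x,y)=W[w,w],\qquad \eta(y)=W[b,b],\qquad
\zeta(x,y)=\frac{2W[a,b]-\C\,(W[a,a]+W[b,b])}{2(1-\C^2)} .
\]
Indeed, the covariances listed there are instances of \eqref{eq:wick}, once the two pairs of arguments are interchanged in the last of them. Since $2(1-\C)W[d,d]=W[a,a]+W[b,b]-2W[a,b]$, we have
\[
2(1+\C)\zeta=W[a,a]+W[b,b]-2W[d,d],
\]
and so
\[
\gamma=LW=\beta-V\eta+2V(1+\C)\,\zeta .
\]
This is the process of \cite{AKTW}, except that the middle term is printed there as $+V\eta$.

\subsection{The exact limit law}

For $T\subset\tM$ and a bounded function $G$ on $\tM$, let
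\[
\Lambda_T(G)=\lim_{\delta\downarrow0}\ \sup\Big\{G(t):\ t\in T,\ V(t)\ge\sup_TV-\delta\Big\}.
\]
This is the directional derivative of the supremum at $V$; see \cite[Theorem 2.1]{CCR} and the references there, from which the following argument is taken.

\begin{theorem}\label{thm:exact}
Under Assumption \ref{ass}, for each $x\in M$ and with $T_x=\{(x,y):y\neq x\}$,
\[
\sqrt k\,\big(\cot^2\theta_k-\sigma_c^2(f)\big)\Rightarrow\Lambda_{\tM}(\gamma),\qquad
\sqrt k\,\big(\cot^2\theta_k(x)-\sigma_c^2(f,x)\big)\Rightarrow\Lambda_{T_x}(\gamma).
\]
\end{theorem}

\begin{proof}
Take $T=\tM$ or $T=T_x$, and put $\Lambda_k(G)=\sup_T(\sqrt k\,V+G)-\sqrt k\sup_TV$. When $h^k$ is an embedding, the corresponding left hand side is within $r_k$ of $\Lambda_k(LW_k)$. Restricting the supremum to near-maximisers of $V$ shows that $\Lambda_k(G)\ge\Lambda_T(G)$. Points with $V<\sup_TV-\delta$ contribute at most $\sup G-\delta\sqrt k$, so $\Lambda_k(G)\to\Lambda_T(G)$. The maps $\Lambda_k$ are $1$-Lipschitz in the supremum norm, so this convergence is uniform on compact sets. Now apply Lemma \ref{lem:prob}.
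\end{proof}

\section*{Appendix}

Let $\gamma^-=\gamma$, and let $\gamma^+=\gamma+2V\eta$ be the process printed in \cite{AKTW}. We show that, with either choice of sign, there need not exist $\bar\gamma_k$ satisfying
\[
\sqrt k\,|\cot^2\theta_k(x)-\sigma_c^2(f,x)|\le|\bar\gamma_k(x)|
\quad\text{and}\quad \bar\gamma_k(x)\Rightarrow\sup_{y\neq x}\gamma^\pm(x,y).
\]
If they did exist, Theorem \ref{thm:exact} and the portmanteau theorem would give
\begin{equation}\label{eq:dom}
\Prob\big\{|\Lambda_{T_x}(\gamma)|>s\big\}\le\Prob\Big\{\big|\sup_{y\ne x}\gamma^\pm(x,y)\big|\ge s\Big\}\qquad\text{for all }s>0. \tag{A.1}
\end{equation}

Take $M=\R/2\pi\mathbb Z$, parametrised by $|t|\le\pi$, and $x=0$. Let $\xi_1,\xi_2,\xi_3$ be independent standard normal variables. Independently of them, let $g$ be a smooth, centered, stationary, unit variance Gaussian process on $M$, all of whose Fourier coefficients have positive variance. For small $\ep>0$, choose a smooth $\psi:M\to[0,1]$, supported in $|t-\pi/2|\le\ep$, with $\psi(\pi/2)=1$. Set $f=N/n$, where
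\[
N(t)=\xi_1\cos t+\xi_2\sin t+\ep\psi(t)\xi_3+\ep^2g(t),\qquad n(t)=\big(1+\ep^2\psi(t)^2+\ep^4\big)^{1/2}.
\]
Every nontrivial finite linear combination of values and derivatives of $g$ has positive variance, so the same holds for $f$. Thus $f$ satisfies all the hypotheses of \cite{AKTW}.

Regard $(\xi_1,\xi_2,\xi_3,g)$ as one process on four disjoint circles, the $\xi_i$ being constant functions. The proof of Lemma \ref{lem:prob} used only compactness and smoothness, so it applies to this process. It provides a single $W$ from which $\gamma^\pm$ can be built for every $\ep$. Below, $\xi_i$, $N(t)$, and so on are viewed as functionals of this process, and $O(\cdot)$ refers to their norm $\|\cdot\|$, uniformly in $t\ne0$ and $\ep$.

The space $E_0$ is spanned by $N(0)=\xi_1+O(\ep^2)$ and $N'(0)=\xi_2+O(\ep^2)$, and is orthogonal to $\xi_3$. We have
\[
N(t)-N(0)\cos t-N'(0)\sin t=\ep\psi(t)\xi_3+O(\ep^2t^2),\qquad
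1-\C(0,t)\ge\frac{1-\cos t}{n(0)n(t)},
\]
the inequality coming from the $\xi_1$ and $\xi_2$ components of $f(t)-f(0)$. On the support of $\psi$, $\C(0,t)=O(\ep)$. It follows that, for all $t\neq0$,
\[
w=\ep\psi(t)\xi_3+O(\ep^2),\qquad a=\xi_1+O(\ep),\qquad b=O(1),\qquad d=O(1),
\]
while on the support of $\psi$ we have $b=\xi_2+O(\ep)$ and $d=(\xi_2-\xi_1)/\sqrt2+O(\ep)$. Hence
\[
\ep^{-2}V(0,t)=\psi(t)^2+O(\ep),\qquad \ep^{-2}\gamma^\pm(0,t)=\psi(t)^2Z^\pm+O(\ep\|W\|),
\]
where
\[
Z^-=W[\xi_3,\xi_3]+W[\xi_1,\xi_1]-W[\xi_2-\xi_1,\xi_2-\xi_1],\qquad Z^+=Z^-+2W[\xi_2,\xi_2]
\]
are centered normal variables, nondegenerate by \eqref{eq:wick}. Near-maximisers of $V(0,\cdot)$ have $\psi^2=1-O(\ep)$. So, almost surely as $\ep\to0$,
\[
\ep^{-2}\Lambda_{T_0}(\gamma)\to Z^-,\qquad \ep^{-2}\sup_{t\ne0}\gamma^\pm(0,t)\to\max(Z^\pm,0).
\]
Choose $\tau>0$ with $\Prob\{|Z^-|>\tau\}>3/4$, and take $s=\tau\ep^2$. As $\ep\to0$, the left side of \eqref{eq:dom} eventually exceeds $3/4$, while the right side tends to $\Prob\{Z^\pm\ge\tau\}<1/2$. So \eqref{eq:dom} fails for all small $\ep$.

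\end{document}
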